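\documentclass[12pt]{amsart}
\usepackage{amssymb, amsthm, amsmath}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\theoremstyle{definition}
\newtheorem*{opr}{Definition}
\numberwithin{equation}{section}

\newcommand{\gt}{\mathfrak}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\z}{\mathfrak{z}}
\newcommand{\rr}{\mathfrak{r}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\esi}{\varepsilon}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[Index behaviour in type A]{The index behaviour of symmetric pairs of type A:\\
an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
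\maketitle

\section*{Introduction}

\noindent
All vector spaces below are finite-dimensional over an algebraically closed field $\Bbbk$ of
characteristic $0$. Following {\sc Ra\"\i s}, the {\it index\/} $\ind(\q,E)$ of a module $E$ over
a Lie algebra $\q$ is the least codimension in $E^*$ of a subspace $\q{\cdot}\xi$ with $\xi\in E^*$.

Let $(G,G_0)$ be a symmetric pair and $\g=\g_0\oplus\g_1$ its $\mathbb Z_2$-grading. The
centraliser $\g_e=\g_{e,0}\oplus\g_{e,1}$ of any $e\in\g_1$ is graded, and an inequality of
{\sc Vinberg} \cite[1.6]{P} gives
\begin{equation}\label{vin}
   \ind(\g_0,\g_1^*)\le \ind\bigl(\g_{e,0},(\g_1/[\g_0,e])^*\bigr).
\end{equation}
The pair has {\it good nilpotent index behaviour\/} (GNIB) if the two sides agree whenever
$0\in\overline{G_0{\cdot}e}$. By \cite{KR}, these $e$ are exactly the elements of $\g_1$ that are
nilpotent in $\g$. Thus GNIB is the analogue, for symmetric pairs, of {\sc Elashvili}'s conjecture
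on the index of centralisers.

{\sc Panyushev} and {\sc Yakimova} \cite{PY} introduced this property and determined the pairs
$(SL_n,G_0)$ that have it. Their proof combines several methods. For the outer involutions, it uses
an explicit basis of $\g_e$ and the computation of a stabiliser from \cite{Y}. The counterexamples
come from nilpotent elements of height $4$, and are carried to higher rank by means of Luna's slice
theorem and associated cones. The pairs $(\gl_n,\gl_2\times\gl_{n-2})$ and
$(\gl_6,\gl_3\times\gl_3)$ require an inspection of the nilpotent orbits, which is reported without
details in \cite[Remark~7.2]{PY}. Later, {\sc de Graaf} and {\sc Yakimova} \cite{GY} treated the
inner automorphisms of higher order, referring to \cite{PY} for the involutions.

In this note the whole classification is obtained by linear algebra. The affirmative cases, outer
and inner, follow by induction from one lemma on removing a shortest Jordan block
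(Sections~\ref{remove}--\ref{inner}). No list of orbits and no basis of $\g_e$ is needed. The
induction leaves out a single element, for which the question is about the adjoint representation of
$\gl_2$. The negative cases follow from one dimension count that works in every rank
(Section~\ref{bad}), so that slices are not needed either.

The idea of splitting off Jordan blocks and pairing the off-diagonal parts of the centraliser is
due to Yakimova. She removes a longest block for $\gl_n$ \cite[Lemma~1, Example~1]{Y}, and a shortest
one in one of the cases for $\gt{so}_n$; see also \cite[Sect.~5]{PY}. What we add is that, for a
shortest block, the pairing is controlled by a single linear map from the kernel of $e$ to its
cokernel, and that a one-dimensional kernel of this map does no harm. Our counterexamples extend those
with partition $(3,3,1^{n-6})$ in \cite[Example~6.2, Theorem~6.4]{PY}. The use of a trivially acting
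ideal, and of additional blocks of size one, is borrowed from there. No result of \cite{PY} or
\cite{Y} is assumed in the proof of the following statement.

\begin{thm}[Panyushev--Yakimova]\label{main}
The symmetric pairs $(SL_n,G_0)$ having GNIB are precisely those for which $\g_0$ is one of the
following: {\sf (i)} $\gt{so}_n$; {\sf (ii)} $\gt{sp}_n$, $n$ even;
{\sf (iii)} $\gt{sl}_m\times\gt{sl}_{n-m}\times\gt t_1$, $m=1,2$;
{\sf (iv)} $\gt{sl}_3\times\gt{sl}_3\times\gt t_1$, $n=6$. In the last two cases, $\gt t_1$ is the
one-dimensional centre of $\g_0$.
\end{thm}

\section{The index and skew-symmetric forms}\label{forms}

\noindent
Let $\dim V=n$. Every involution of $\gt{sl}(V)$ comes from one of the following gradings of
$\g=\gl(V)$.
\begin{itemize}
\item {\it Outer case.} The space $V$ carries a non-degenerate form $(\,,\,)$, and $\g_0$, $\g_1$
consist of the skew-adjoint and the self-adjoint operators, respectively. Put $\kappa=1$ if the form
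is symmetric and $\kappa=2$ if it is skew-symmetric.
\item {\it Inner case.} Here $V=V_a\oplus V_b$. The operators in $\g_0$ preserve the summands, and
those in $\g_1$ interchange them. Put $\delta(V)=|\dim V_a-\dim V_b|$, so that
$\dim\g_0-\dim\g_1=\delta(V)^2$. We allow a summand to be zero.
\end{itemize}
We may work with $\gl(V)$ in place of $\gt{sl}(V)$. Indeed, the scalars either lie in $\g_0$ and act
trivially, or lie in $\g_1$ and add $1$ to both sides of \eqref{vin}.

Set $c(V)=\min_{y\in\g_1}\dim\g_y$. As is well known, a generic $y\in\g_1$ is semisimple. In the
outer case, each of its eigenvalues has multiplicity $\kappa$. In the inner case, $0$ has
multiplicity $\delta(V)$ and the other eigenvalues are simple. Hence
\begin{equation}\label{c}
   c(V)=\kappa n\quad\text{(outer case)},\qquad
   c(V)=n-\delta(V)+\delta(V)^2\quad\text{(inner case)}.
\end{equation}

From now on, $V$ is equipped with a nilpotent operator $e\in\g_1$, whose centraliser is denoted by
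$\z(V)$ or simply by $\z=\z_0\oplus\z_1$. Each $y\in\g$ defines the skew-symmetric form
\[
   \omega_y(x,x')=\tr(y[x,x'])
\]
on $\g$, with kernel $\g_y$. Let $\rr_y(V)$ be the kernel of the restriction of $\omega_y$ to
$\z(V)$, and set
\[
   s(V)=\min_{y\in\g_1}\dim\rr_y(V).
\]
The minimum is attained on a dense open subset of $\g_1$. The following standard fact underlies
Vinberg's inequality.

\begin{lm}\label{pert}
Let $\omega,\omega'$ be skew-symmetric forms on a vector space, and let $\rho$ be the rank of the
restriction of $\omega'$ to $\Ker\omega$. Then
$\dim\Ker(\omega+t\omega')\le\dim\Ker\omega-\rho$ for almost all $t\in\Bbbk$.
\end{lm}
\begin{proof}
Let $E_1$ be a complement of $\Ker\omega$, and let $E_2\subset\Ker\omega$ be a $\rho$-dimensional
subspace on which $\omega'$ is non-degenerate. The Gram determinant of $\omega+t\omega'$ on
$E_1\oplus E_2$ is a polynomial in $t$ with lowest term
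$t^\rho\det(\omega|_{E_1})\det(\omega'|_{E_2})\ne0$.
\end{proof}

\begin{opr}
We call $V$ {\it good\/} if $s(V)\le c(V)$.
\end{opr}

\begin{prop}[{cf. \cite[Lemma~2.5, Prop.~2.6]{PY}}]\label{crit}
For $y\in\g_1$, the space $\rr_y(V)$ is graded, and
\begin{equation}\label{euler}
   \dim\rr_y(V)_0-\dim\rr_y(V)_1=\dim\g_0-\dim\g_1 .
\end{equation}
The right-hand side of \eqref{vin} equals $\ind(\z_0,\z_1)=\min_{y\in\g_1}\dim\rr_y(V)_1$.
Equality holds in \eqref{vin} if and only if $V$ is good.
\end{prop}
\begin{proof}
Both $\g_0$ and $\g_1$ are isotropic for $\omega_y$ and for $\omega_e$. Therefore $\rr_y(V)$ is
graded, $\omega_y$ puts $\z_0/\rr_y(V)_0$ in duality with $\z_1/\rr_y(V)_1$, and $\omega_e$ puts
$\g_0/\z_0$ in duality with $\g_1/\z_1$. This gives \eqref{euler}.

The trace form identifies $\z_1$ with $(\g_1/[\g_0,e])^*$, and $\rr_y(V)_1$ with the annihilator of
the image of $[\z_0,y]$. This gives the second assertion. By \eqref{euler}, the right-hand side of
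\eqref{vin} is then $\frac12(s(V)-\dim\g_0+\dim\g_1)$. The same formula for $e=0$ shows that the
left-hand side is $\frac12(c(V)-\dim\g_0+\dim\g_1)$. Finally, $c(V)\le s(V)$ by Lemma~\ref{pert}
applied to $\omega_e$ and $\omega_y$.
\end{proof}

\noindent
In particular, in the inner case the left-hand side of \eqref{vin} is
$\min\{\dim V_a,\dim V_b\}$.

\section{Removing a shortest Jordan block}\label{remove}

\noindent
Suppose that $V=U\oplus B$ is an $e$-stable decomposition such that all Jordan blocks of $B$ have size
$d$ and all Jordan blocks of $U$ have size at least $d$. Maps between the summands are extended by
zero to operators on $V$. Then
\[
   \z(V)=\z(U)\oplus\z(B)\oplus P\oplus Q,\qquad
   P=\z\cap\Hom(B,U),\quad Q=\z\cap\Hom(U,B).
\]
Here $\dim P=\dim Q$, because the maps commuting with $e$ from a block of size $i$ to a block of size
$j$ form a space of dimension $\min\{i,j\}$. An operator $y\in\gl(U)$ induces a map
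\[
   \bar y\colon U\cap\Ker e\longrightarrow U/eU ,
\]
whose kernel we denote by $K_y$.

\begin{lm}\label{key}
For $y\in\gl(U)$, let $P_y\subset P$ and $Q_y\subset Q$ be the two kernels of the pairing
$(u,v)\mapsto\tr(yuv)$ on $P\times Q$. Then
\begin{itemize}
\item[\sf(i)] $\rr_y(V)=\rr_y(U)\oplus\z(B)\oplus P_y\oplus Q_y$, and $\dim P_y=\dim Q_y$;
\item[\sf(ii)] if $0\ne u\in P_y$, then the last non-zero term of the sequence $u,ue,ue^2,\dots$
lies in $\Hom(B/eB,K_y)$.
\end{itemize}
In particular, $P_y=Q_y=0$ if $K_y=0$.
\end{lm}
\begin{proof}
(i) The form $\omega_y$ depends only on the $\gl(U)$-component of a commutator. Hence $\z(U)$,
$\z(B)$ and $P\oplus Q$ are mutually orthogonal, the spaces $\z(B)$, $P$, $Q$ are isotropic, and
$\omega_y(u,v)=\tr(yuv)$ for $u\in P$, $v\in Q$. Together with $\dim P=\dim Q$, this proves the claim.

(ii) Since $eQ\subset Q$, we have $P_ye\subset P_y$. So we may assume that $ue=eu=0$, and it remains
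to show that $yu(w)\in eU$ for all $w\in B$.

Let $\varphi\in U^*$ vanish on $eU$. As the blocks of $U$ have size at least $d$, we have
$U\cap\Ker e^{d-1}\subset eU$. Therefore $\varphi=\psi e^{d-1}$ for some $\psi\in U^*$, and
$\psi e^d=\varphi e=0$. Define $v\colon U\to B$ by
\[
   v(\xi)=\sum_{i=0}^{d-1}\psi(e^{d-1-i}\xi)\,e^iw .
\]
Then $(ev-ve)(\xi)=\psi(\xi)e^dw-\psi(e^d\xi)w=0$, so $v\in Q$. Since $ue=0$, we have
$uv(\xi)=\varphi(\xi)u(w)$. Thus $\varphi(yu(w))=\tr(yuv)=0$ for every such $\varphi$, as required.
\end{proof}

\section{The outer involutions}\label{outer}

\noindent
We first recall the normal form of a self-adjoint nilpotent operator, cf. \cite[Lemma~3.1]{PY}.

\begin{lm}\label{normal}
In the outer case, $V$ is an orthogonal direct sum of $e$-stable subspaces, each consisting of
$\kappa$ Jordan blocks of the same size.
\end{lm}
\begin{proof}
Let $e^d=0\ne e^{d-1}$. The form $(\xi,e^{d-1}\eta)$ is non-zero and has the same symmetry as
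$(\,,\,)$, so it is non-degenerate on some $\kappa$-dimensional subspace $W$. The form $(\,,\,)$ pairs
$e^iW$ with $e^jW$ trivially if $i+j\ge d$, and perfectly if $i+j=d-1$. Hence the sum
$W+eW+\dots+e^{d-1}W$ is direct and non-degenerate. Its orthogonal complement is $e$-stable, and we
conclude by induction.
\end{proof}

\begin{thm}\label{thm-outer}
The pairs $(\gl_n,\gt{so}_n)$ and $(\gl_n,\gt{sp}_n)$ have GNIB.
\end{thm}
\begin{proof}
We show that $V$ is good by induction on $n$, starting with $V=0$. Let $B$ be a summand of least
dimension in Lemma~\ref{normal}, and let $U=B^\perp$. Then $\dim\z(B)=\kappa\dim B$.

As $y$ runs over $\gl(U)_1$, the form $(y\xi,\eta)$ runs over all forms on $U$ of the given symmetry.
Since $\kappa$ divides $\dim(U\cap\Ker e)$, this form is non-degenerate on $U\cap\Ker e$ for generic
$y$. As $eU$ is orthogonal to $\Ker e$, it follows that $K_y=0$. By Lemma~\ref{key} and the
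induction hypothesis,
\[
   s(V)\le s(U)+\dim\z(B)\le\kappa\dim U+\kappa\dim B=c(V). \qedhere
\]
\end{proof}

\section{Inner involutions having GNIB}\label{inner}

\noindent
In the inner case, $e$ has a Jordan basis contained in $V_a\cup V_b$, since all complements in the
usual construction of such a basis can be chosen graded. As in the $ab$-diagrams of {\sc Kraft} and
{\sc Procesi} \cite{KP}, a block with basis $w,ew,\dots,e^{d-1}w$ is recorded by the alternating word
in $a$ and $b$ that shows where these vectors lie. A block of the form $a\cdots a$ contributes $1$ to
$\dim V_a-\dim V_b$, a block $b\cdots b$ contributes $-1$, and a block of even size contributes $0$.
The graded isomorphism $\gl(V)\to\gl(V^*)$, $x\mapsto-x^t$, preserves goodness and reverses all the
words.

\begin{lm}\label{step}
Let $B$ be a block of least size $d$, and let $U$ be the sum of the other blocks. If $U$ is good,
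then so is $V$ in each of the following cases:
\begin{itemize}
\item[\sf(i)] $d=1$ and $\delta(V)=\delta(U)+1$;
\item[\sf(ii)] $\delta(U)\le1$ and $\delta(V)\le1$.
\end{itemize}
\end{lm}
\begin{proof}
We may assume that $\dim U_a\ge\dim U_b$. As $y$ runs over $\gl(U)_1$, the map $\bar y$ runs over all
pairs of linear maps
\[
   U_a\cap\Ker e\to U_b/eU_a,\qquad U_b\cap\Ker e\to U_a/eU_b .
\]
The dimension of the source minus that of the target is $\delta(U)$ for the first map and
$-\delta(U)$ for the second. So, for generic $y$, the space $K_y$ lies in $U_a$ and has dimension
$\delta(U)$. Moreover, $\dim\rr_y(U)=c(U)$, and Lemma~\ref{key}(i) gives
\begin{equation}\label{count}
   \dim\rr_y(V)=c(U)+d+2\dim P_y .
\end{equation}

(i) Here $P_y\subset\Hom(B,K_y)$ by Lemma~\ref{key}(ii). Hence
$s(V)\le c(U)+1+2\delta(U)=c(V)$.

(ii) Here $c(V)=c(U)+d$. If $\delta(U)=0$, then $P_y=0$, and we are done. Let $\delta(U)=1$. Since
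$\delta(V)\le1$, the word of $B$ begins or ends with $b$. Replacing $V$ by $V^*$ at the outset if
necessary, we may assume that it begins with $b$. Then $\Hom(B/eB,K_y)$ is a line contained in $\g_1$.
Let $u_0$ span this line, and choose $y'\in\g_1$ with $\tr(y'u_0)\ne0$.

If $0\ne u\in P_y$, then, by Lemma~\ref{key}(ii), there is $x=(e|_B)^j\in\z(B)$, $j\ge0$, such that
$[u,x]=ue^j$ is a non-zero multiple of $u_0$. Thus $\omega_{y'}(u,x)\ne0$. Consequently,
$\omega_{y'}$ pairs $P_y$ perfectly with a subspace of $\z(B)$. Since $[P_y,P_y]=0$, the rank of
$\omega_{y'}$ on $\rr_y(V)\supset P_y\oplus\z(B)$ is at least $2\dim P_y$. Now Lemma~\ref{pert} and
\eqref{count} show that $\dim\rr_{y+ty'}(V)\le c(U)+d=c(V)$ for almost all $t$.
\end{proof}

\begin{thm}\label{thm-inner}
Let $p\le q$. If $p\le2$ or $q\le3$, then $(\gl_{p+q},\gl_p\times\gl_q)$ has GNIB.
\end{thm}
\begin{proof}
The hypothesis passes from $V$ to any sum of its blocks, so we may again argue by induction, starting
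with $V=0$. Let $\dim V_a=q$ and $\dim V_b=p$.

{\bf (1)} If $q=p$, remove any shortest block and apply Lemma~\ref{step}(ii).

{\bf (2)} If $q>p$ and there is a block $a$ of size one, remove it and apply Lemma~\ref{step}(i).

{\bf (3)} If $q>p$ and only one block has the form $a\cdots a$, then all other blocks have even size.
Remove any shortest block and apply Lemma~\ref{step}(ii).

{\bf (4)} Otherwise, there are two blocks $a\cdots a$ of size at least $3$, and there is no block $a$
of size one. Then $q\ge4$, hence $p\le2$, and this forces $V=aba\oplus aba$. In this case
$\z=\gl_2\otimes\Bbbk[e]/(e^3)$, and $\z_0$ acts on $\z_1=\gl_2\otimes e$ through the adjoint
representation of $\gl_2$. Therefore $\ind(\z_0,\z_1)=2=p$, and $V$ is good.
\end{proof}

\begin{rem}
The bound on $p$ and $q$ was used only in {\bf (4)}. Hence, for arbitrary $p$ and $q$, equality holds
in \eqref{vin} whenever no two blocks of odd size at least $3$ begin with the same letter.
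\end{rem}

\section{Inner involutions without GNIB}\label{bad}

\noindent
By the last remark, a counterexample needs two odd blocks of size at least $3$ that begin with the
same letter. We show that two such blocks, together with blocks of size one, suffice for all the
remaining pairs.

\begin{thm}\label{thm-bad}
If $3\le p\le q$ and $q\ge4$, then $(\gl_{p+q},\gl_p\times\gl_q)$ does not have GNIB.
\end{thm}
\begin{proof}
Put $\esi=\min\{1,q-p\}$ and $l=p+\esi-3$. By the hypothesis, $l\ge1$. Let $U$ be the sum of the
blocks
\[
   (ab)^la,\qquad aba,\qquad\text{and $2-\esi$ copies of } b .
\]
Then $\dim U_a=p+\esi$ and $\dim U_b=p$. Let $V=U\oplus M$, where $M$ is the sum of $q-p-\esi$ copies
of the block $a$. By Proposition~\ref{crit}, it suffices to prove that $\dim\rr_y(V)_1>p$ for all
$y\in\g_1$.

Consider the subspace
\[
   J=\Hom\bigl(V/(V_b+eV),\ V_a\cap\Ker e\bigr)\subset\z_0 .
\]
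We claim that
\begin{equation}\label{J}
   [J,\z(U)_1]=0\qquad\text{and}\qquad \z_0=\z(U)_0+J .
\end{equation}
Let $L=V_b\cap\Ker e$, which is the sum of the blocks $b$. From the list of blocks,
\[
   V_b=eV_a\oplus L\qquad\text{and}\qquad U_a\cap\Ker e\subset eV_b .
\]
Take $x\in\z(U)_1$. We have $xV_a\subset V_b$, $x(eV_a)\subset eV$, and
$xL\subset U_a\cap\Ker e\subset eV$. Hence $Jx=0$. Also, $xM=0$ and
$x(U_a\cap\Ker e)\subset eV_a\cap L=0$. Hence $xJ=0$, and the first equality follows. Next, the
components of an element of $\z_0$ in $\Hom(U,M)$, $\Hom(M,U)$ and $\gl(M)$ belong to $\z_0$. Since
$M\subset V_a\cap\Ker e$, they vanish on $V_b$, take values in $V_a$, and have zero product with $e$
on either side. So they lie in $J$, which proves the second equality.

By \eqref{J}, the four-dimensional space $J\cap\gl(U)$ commutes with $\z(U)_1$. So do the restrictions
to $U$ of the $l$ operators $1,e^2,\dots,e^{2l-2}$. These are linearly independent modulo $J$, because
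$eJ=0$ and the minimal polynomial of $e|_U$ has degree $2l+1$. We have found a subspace of $\z(U)_0$
of dimension $l+4$ that lies in $\rr_{y'}(U)_0$ for every $y'\in\gl(U)_1$. Applying \eqref{euler} to
$U$, we get
\[
   \dim\rr_{y'}(U)_1\ge l+4-\esi^2=p+1 .
\]
Finally, let $y\in\g_1$, and let $y'$ be its $\gl(U)$-component. The forms $\omega_y$ and
$\omega_{y'}$ agree on $\z(U)$. Therefore \eqref{J} gives $\rr_{y'}(U)_1\subset\rr_y(V)_1$, whence
$\dim\rr_y(V)_1\ge p+1$.
\end{proof}

\noindent
Theorems~\ref{thm-outer}, \ref{thm-inner} and \ref{thm-bad} cover all involutions of $\gt{sl}_n$, and
together they prove Theorem~\ref{main}.

\end{document}
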